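# A short proof of the Wu–Zhang bound on the hyperbolicity of k-chordal graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu and Zhang proved that, for $k\ge4$, a graph with no induced cycle longer than $k$ is $\frac12\lfloor k/2\rfloor$-hyperbolic. We give a self-contained half-page proof of a stronger statement. It uses two sums of triangle inequalities and one minimal choice of four subpaths. We also give a short proof of their companion theorem, which characterizes the 5-chordal graphs of hyperbolicity 1.

## 1. Introduction

Graphs are simple and connected, and may be infinite. We write $|pq|$ for the distance between vertices $p$ and $q$. A graph is *$k$-chordal* if it has no induced cycle of length greater than $k$. It is *$\delta$-hyperbolic* if, for all vertices $x,y,u,v$, the two largest of the sums
$$|xy|+|uv|,\qquad |xu|+|yv|,\qquad |xv|+|yu|$$
differ by at most $2\delta$. Its *hyperbolicity* is the least such $\delta$.

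The main theorem of Wu and Zhang [10, 11] is the following sharp bound.

**Theorem A.** *For every $k\ge4$, every $k$-chordal graph is $\frac12\lfloor k/2\rfloor$-hyperbolic.*

### Previous results

Brinkmann, Koolen and Moulton [2] showed that chordal graphs are 1-hyperbolic. For general $k$, known results on tree-length [4, 8] give the bound $\lfloor k/2\rfloor$, which is twice the sharp value.

The proof of Theorem A in [10] first reduces to finite graphs. Following [2, 9], it then chooses a quadruple that attains the hyperbolicity and has the smallest diagonal sum among such quadruples. This extremality is used to show that adjacent sides of a geodesic quadrangle meet only at their common corner, and that chords between them join vertices equidistant from that corner. Finally the corners are cut off along such chords, and the four remaining arcs are estimated separately, with half-integer corrections. The argument runs through five lemmas.

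I know of no proof of Theorem A other than that of Wu and Zhang. Later papers give direct proofs of related properties of $k$-chordal graphs: slimness of triangles [6], and the bow-metric inequality [5], which concerns only quadruples formed by two overlapping shortest paths. Both papers cite [11] for Theorem A.

### What is new

For an ordered quadruple of vertices $(x_0,x_1,x_2,x_3)$, define its *diagonal sum* $S$ and its two *gaps* $g,h$ by
$$S=|x_0x_2|+|x_1x_3|,\qquad g=S-|x_0x_1|-|x_2x_3|,\qquad h=S-|x_1x_2|-|x_3x_0|.$$

**Theorem 1.** *If a graph has a quadruple with gaps $g,h\ge3$, then it has an induced cycle of length at least $g+h$.*

Theorem A is equivalent to this statement with $g+h$ weakened to $2\min(g,h)$. The value $g+h$ is best possible for every pair $g,h\ge3$.

The main contribution is the proof, which is given in full in Section 2. It applies to an arbitrary quadruple and arbitrary shortest paths. It needs no reduction to finite graphs, no extremal quadruple, and no information about where adjacent sides meet or where their chords lie. These are unnecessary because *every* cycle that visits the four sides in order has length at least $g+h$.

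Section 3 gives a short, self-contained proof of the second theorem of [10], on 5-chordal graphs. The proof of Theorem A does not depend on it.

**Sources of ideas.** The plan of finding an induced cycle in a geodesic quadrangle is due to Wu and Zhang, as is the estimate in Step 1 below. Step 2 is a standard kind of minimality argument for induced cycles. The quantity $g+h$ was suggested by Dress's description of the tight span of four points [7], whose central rectangle has this perimeter. No result from the literature is used in our proofs.

## 2. Proof of the main theorem

Say that two vertices, or sets of vertices, *touch* if their distance is at most 1.

**Proof of Theorem 1.** Read indices modulo 4, and let $P_i$ be any shortest path from $x_i$ to $x_{i+1}$.

*Step 1: opposite sides do not touch.* For $p\in P_0$ and $q\in P_2$ we have
$$|x_0x_2|\le |x_0p|+|pq|+|qx_2|,\qquad |x_1x_3|\le |x_1p|+|pq|+|qx_3|. \tag{1}$$
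Adding gives $g\le2|pq|$, so $|pq|\ge2$. In the same way, $h\ge3$ shows that $P_1$ and $P_3$ do not touch.

*Step 2: some induced cycle visits the four sides in order.* Choose nonempty subpaths $Q_i\subseteq P_i$ such that each $Q_i$ touches $Q_{i+1}$, with the sum of their lengths as small as possible. Such subpaths exist, since the $P_i$ themselves qualify.

If $s\in Q_i$ touches $Q_{i-1}$ and $t\in Q_i$ touches $Q_{i+1}$, then by minimality $Q_i$ equals its subpath from $s$ to $t$. This holds for every such choice, so $s$ and $t$ are unique. Call them $s_i$ and $t_i$; they may coincide.

We have $t_i\ne s_{i+1}$. Indeed, suppose they are equal. A neighbour of $t_i$ on $Q_i$ would be a second vertex touching $Q_{i+1}$, so $Q_i=\{t_i\}\subseteq Q_{i+1}$. But then $Q_{i-1}$ touches $Q_{i+1}$, contrary to Step 1.

Thus the $Q_i$ are disjoint, and the only edges between them are the four edges $t_is_{i+1}$. Each $Q_i$ is induced, being a shortest path. Hence $Q_0Q_1Q_2Q_3$ is an induced cycle. Let $\ell$ be its length.

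*Step 3: this cycle is long.* Sum the four inequalities
$$|x_ix_{i+2}|\le |x_is_i|+|s_is_{i+1}|+|s_{i+1}x_{i+2}|\qquad(i=0,1,2,3).$$
Since $|x_is_i|+|s_ix_{i+1}|=|x_ix_{i+1}|$ and $\sum_i|s_is_{i+1}|\le\ell$, we obtain
$$2S\le\sum_i|x_ix_{i+1}|+\ell.$$
That is, $g+h\le\ell$. ∎

**Proof of Theorem A.** Order any four vertices so that $S$ is the largest of the three sums. The two largest sums then differ by the integer $m=\min(g,h)$. If $m\le2$, then $2m\le4\le k$. If $m\ge3$, then $2m\le g+h\le k$ by Theorem 1. In both cases $m\le\lfloor k/2\rfloor$. ∎

**Sharpness.** Let $g,h\ge2$ be integers and put $n=g+h$. View $C_n$ as a circle of length $n$ with its vertices at the integer points, and mark the points $0,\ h/2,\ n/2,\ (n+h)/2$. At an integer mark, select the vertex there. At a mark in the middle of an edge, add a new vertex adjacent to both ends of that edge, and select it. The resulting graph is $n$-chordal.

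The distance between two selected vertices is the distance between their marks, plus $\frac12$ for each of the two that is new. These corrections cancel in the gaps, which are therefore $g$ and $h$. Taking $g=h=\lfloor k/2\rfloor$ recovers the examples in [10] showing that Theorem A is sharp.

The hypothesis $g,h\ge3$ cannot be relaxed to $g,h\ge2$. A ladder with $t$ squares is 4-chordal, and its corners have gaps $2$ and $2t$.

## 3. The companion theorem on 5-chordal graphs

We use the names of [10]. The graph $H_3$ is a pentagon with one extra vertex joined to both ends of one edge. The other graphs are obtained from the 8-cycle $x\,a\,u\,c\,y\,d\,v\,b$ by adding chords:

| Graph | Chords |
|---|---|
| $H_1$ | $ad,\ ab,\ bd,\ dc,\ ca$ |
| $H_2$ | $ad,\ ab,\ bd,\ dc,\ ca,\ bc$ |
| $H_4$ | $ad,\ bc$ |
| $H_5$ | $ad$ |

Thus $H_5$ consists of two pentagons sharing an edge. A subgraph is *isometric* if its distances agree with those of the whole graph. For an induced subgraph, it suffices to check the pairs at distance at least 3 in the subgraph.

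**Theorem B** (Wu and Zhang). *A 5-chordal graph has hyperbolicity 1 if and only if it contains one of $C_4,H_1,H_2,H_3,H_5$ as an isometric subgraph.*

The statement in [10] also lists $H_4$. This makes no difference, since $H_4$ contains the induced hexagon $a\,x\,b\,c\,y\,d$ and so cannot occur. The journal version [11] lists five graphs.

As in [2, 9, 10], we use a minimal quadruple. The long case analysis of [10] is avoided by minimizing the perimeter and by proving Lemma 3(b) first. The property in that lemma is one of the conditions in Bandelt and Chepoi's characterization of $\frac12$-hyperbolic graphs [1]; see also [3]. We do not use their characterization.

**The "if" direction.** By Theorem A, it suffices to find a quadruple with $g=h=2$ in each listed graph. In $C_4$, take all four vertices. In $H_1,H_2,H_5$, take $(x,u,y,v)$. In $H_3$, take the extra vertex, the vertex at distance 3 from it, and the two neighbours of the latter.

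**The "only if" direction.** Let $G$ be a 5-chordal graph of hyperbolicity 1 with no isometric $C_4$, $H_3$ or $H_5$. We shall find an isometric $H_1$ or $H_2$. An induced $C_4$ is isometric, so *every induced cycle of $G$ is a triangle or a pentagon*.

### 3.1 Two lemmas

**Lemma 2.** *If a vertex $z$ lies on an induced cycle, or is adjacent to both ends of one of its edges, then $z$ is within distance 2 of every vertex of the cycle.*

*Proof.* Otherwise the cycle is a pentagon, and $z$ is at distance 3 from the vertex opposite the given edge. Then $z$ has no further neighbours on the pentagon, and the six vertices induce an isometric $H_3$. ∎

Given a root vertex, the *level* of a vertex is its distance from the root. Its *parents* are its neighbours one level lower.

**Lemma 3.** *The following hold for every root.*

(a) *Let $U$ be an induced path with at least two edges, whose ends are on level $n$ and whose inner vertices are above level $n$. Then $U$ extends to an induced pentagon whose other vertices are below level $n$. In particular, if $U$ has three edges, its ends have a common parent.*

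(b) *Any two distinct parents of a vertex are adjacent.*

*Proof.* (a) By going towards the root, we can join the ends of $U$ by a path whose inner vertices are below level $n$. A shortest such path forms with $U$ an induced cycle of length at least 4, hence a pentagon.

(b) Suppose that $w$ has nonadjacent parents $p,q$. By (a) there is an induced pentagon $w\,p\,p'\,q'\,q$, where $p',q'$ are parents of $p,q$. By Lemma 2, $p'$ and $q'$ have no common parent, as it would be at distance 3 from $w$. Choose parents $p'',q''$ of $p',q'$. Since $G$ has no induced $C_4$, the path $p''p'q'q''$ is induced. By (a), its ends have a common parent.

These eight vertices induce $H_5$. For each pair at distance at least 3 in this $H_5$, other than $\{p,q''\}$ and $\{q,p''\}$, that distance equals the difference of levels and so is also the distance in $G$. The subgraph is not isometric, so by symmetry we may assume that $p$ and $q''$ have a common neighbour $t$. It lies on the level of $q'$.

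The vertex $t$ is not adjacent to $q$, since otherwise $w\,p\,t\,q$ would be an induced $C_4$. Hence the only possible chord of the hexagon $w\,p\,t\,q''\,q'\,q$ is $tq'$, and this chord must be present. Now $q''$ is adjacent to both ends of an edge of the induced pentagon $w\,p\,t\,q'\,q$, while $|q''w|=3$. This contradicts Lemma 2. ∎

### 3.2 A minimal quadruple

Among the quadruples $(x,u,y,v)$ with $g,h\ge2$, choose one of least perimeter
$$L=|xu|+|uy|+|yv|+|vx|.$$
Call its four vertices *corners*, and fix shortest paths $P_{xu},P_{uy},P_{yv},P_{xv}$ as *sides*. By (1) and its analogue for $h$, opposite sides are disjoint. In particular, the corners are distinct. The setting is invariant under the symmetries of the quadrangle.

Minimality has the following consequence.

> **(M)** If $z$ is a neighbour of $x$ with $|zu|<|xu|$, then $|zv|\ge|xv|$. If moreover $|zv|=|xv|$, then $|zy|<|xy|$.

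Indeed, if either assertion failed, replacing $x$ by $z$ would decrease $L$ without decreasing either gap.

**Claim 1.** *Adjacent sides share only their common corner. After that corner is removed, the only possible edge between them joins its two neighbours on these sides.*

*Proof.* Write $P_{xu}=p_0p_1\cdots$ and $P_{xv}=q_0q_1\cdots$, with $p_0=q_0=x$. Suppose that $p_i$ touches $q_j$, where $i,j\ge1$. By (M),
$$|xv|\le|p_1v|\le(i-1)+|p_iq_j|+(|xv|-j),$$
$$|xu|\le|q_1u|\le(j-1)+|p_iq_j|+(|xu|-i).$$
Adding shows that $|p_iq_j|=1$ and that equality holds throughout. So the two sides share only $x$, and $i=j$.

By (M) again, $p_1$ and $q_1$ are parents of $x$ for the root $y$. They are adjacent by Lemma 3(b). If some edge $p_iq_i$ had $i>1$, the least such $i$ would give an induced cycle of even length $2i$, which is impossible. ∎

The four sides therefore form a cycle $Z$. Call a corner *cut* if its two neighbours on $Z$ are adjacent.

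**Claim 2.** *Some edge joins two opposite sides.*

*Proof.* Suppose not. Then every side has length at least 2. Let $m$ be the number of cut corners. By Claim 1, deleting them leaves an induced cycle of length $L-m\ge4$, so $L=5+m$.

By Lemma 2, two opposite corners are at distance at most 2 unless both are cut, in which case their distance is at most 3. Hence $S\le4+m/2$. This gives $g+h=2S-L\le3$, a contradiction. ∎

By symmetry, let $ad$ be an edge with $a\in P_{xu}$ and $d\in P_{yv}$. Since $g\ge2$, both inequalities in (1) are equalities for every such edge:
$$|xy|=|xa|+1+|dy|,\qquad |uv|=|ua|+1+|dv|. \tag{2}$$
In particular, $|xd|=|xa|+1$ and $|va|=|vd|+1$.

**Claim 3.** *We have $|xa|=|ua|=|dy|=|dv|=1$. All four sides have length 2, and $|xy|=|uv|=3$.*

*Proof.* Put
$$e=|xa|+1+|dv|-|xv|,\qquad e'=|ua|+1+|dy|-|uy|.$$
By (2), $e+e'=h\ge2$. We show that $e\ge1$ implies $e=|xa|=|dv|=1$. Together with the symmetric statement for $e'$, this forces $e=e'=1$ and proves the claim.

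So let $e\ge1$. Then $a\ne x$ and $d\ne v$, since either equality would give $e=0$. Let $A$ be the part of $P_{xu}$ from $x$ to $a$, and let $D$ be the part of $P_{yv}$ from $d$ to $v$.

Any edge $a'd'$ from $A$ to $D$ also satisfies (2), so $|aa'|=|dd'|$. If there were such an edge other than $ad$, the one nearest to $ad$ would close an induced cycle of even length. Thus $ad$ is the only edge from $A$ to $D$. In particular, $|xv|\ge2$.

Take the cycle formed by $A$, $ad$, $D$ and $P_{xv}$, and delete whichever of $x,v$ are cut. By Claim 1, the remaining vertices induce a cycle through $a$ and $d$. Lemma 2 gives $|xd|\le2$ and $|va|\le2$. Therefore $|xa|=|dv|=1$ and $e=3-|xv|\le1$. ∎

Note that now $|xd|=|ud|=|ya|=|va|=2$.

**Claim 4.** *Some common neighbour $b$ of $x$ and $v$ has $|bu|=2$ or $|by|=2$.*

*Proof.* Suppose not, and take any common neighbour $r$ of $x,v$ as the root. Then $x,v$ are on level 1, $u,y$ are on level 3, and $a,d$ are on level 2. We first observe:

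> $(*)$ No vertex $w$ on level 1 has $|wu|=|wy|=2$.

Such a $w$ would differ from $x$ and $v$. Lemma 3(b), applied to the vertex $r$ with the roots $u$ and $y$ in turn, would make $w$ adjacent to both $x$ and $v$. We could then take $b=w$.

Choose a common neighbour $c$ of $u,y$ on the lowest possible level. This level is not 4, by Lemma 3(b). It is not 2, by $(*)$ applied to a parent of $c$. So $c$ is on level 3.

If $c$ were adjacent to exactly one of $a,d$, then $c\,a\,d\,y$ or $c\,d\,a\,u$ would be an induced $C_4$. If it were adjacent to both, then $x,v$ would be nonadjacent parents of $r$ for the root $c$. Hence $c$ is adjacent to neither.

Let $c'$ be a parent of $c$ for the root $r$. By the choice of $c$, it is not adjacent to both $u$ and $y$. By symmetry, assume it is not adjacent to $u$. Since $G$ has no induced $C_4$, the path $a\,u\,c\,c'$ is induced. Lemma 3(a) gives a common parent $w$ of $a$ and $c'$. Then $|wu|=2$, so $|wy|=3$ by $(*)$. But now $c,d$ are nonadjacent parents of $y$ for the root $w$, contrary to Lemma 3(b). ∎

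**End of the proof of Theorem B.** Take $b$ from Claim 4, and assume by symmetry that $|bu|=2$. Then $b$ and $d$ are distinct parents of $v$ for the root $u$, so they are adjacent. The 4-cycle $x\,a\,d\,b$ must then have the chord $ab$. Thus $b$ is adjacent to $x,v,a,d$. Symmetrically, some vertex $c$ is adjacent to $u,y,a,d$.

Since $|xy|=|uv|=3$, the vertex $b$ touches neither $u$ nor $y$, and $c$ touches neither $x$ nor $v$. So the vertices $x,a,u,c,y,d,v,b$ are distinct. They induce $H_2$ if $bc$ is an edge, and $H_1$ otherwise. In both graphs the only pairs at distance greater than 2 are $\{x,y\}$ and $\{u,v\}$, each at distance 3. Hence the subgraph is isometric. ∎
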